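\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Single atom counting with clocked fluorescence and time-resolved readout}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fluorescence of a magneto-optical trap (MOT) gives the exact atom number only if the brightness per atom is stable and no atom escapes unnoticed.
In the two-color MOT these two effects have restricted counting to 17 atoms at an average fidelity of 95\,\%.
Here we show theoretically how to suppress the first and minimize the second.
When $^{40}$K atoms are pumped back and forth between their hyperfine ground states, each emits on average $27/11$ D1 photons per completed cycle, whatever the intensity and detuning of the light.
We combine this clocked fluorescence with a time-resolved counting rule, bound the error of the rule in closed form, and prove that for Poissonian light no rule is better to leading order.
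With published apparatus parameters, the bounds give an average fidelity above 95\,\% for up to 70 atoms in the two-color MOT.
A two-intensity scheme for one-color traps gives 95\,\% at 450 atoms and 72\,\% at 1200 atoms, where the best published value we know is 44\,\%.
These figures are model predictions; we report no experiment or simulation.
\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

Many experiments with ultracold atoms depend on knowing the particle number exactly.
Examples range from the preparation of few-fermion systems \cite{Serwane} to many-particle interference, where a single miscounted atom reverses the measured parity \cite{Quensen}.

The established counter for such samples is a MOT whose fluorescence is integrated for a fixed time \cite{Hu,Hume,Stroescu,Hueper}.
The largest numbers we are aware of were reached by Hume \emph{et al.} \cite{Hume}, who kept the counting variance below one up to 1200 atoms.
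They inferred fidelities of 99.8\,\%, 98.5\,\% and 44\,\% for 10, 100 and 1200 atoms.
Schlederer \emph{et al.} \cite{Schlederer} extended the method to chambers with strong stray light by trapping $^{40}$K on the D2 line and detecting it on the D1 line.
Their two-color MOT counts up to 17 atoms, with a fidelity of about 87\,\% at that number and 95\,\% on average.

Two effects limit these experiments.
Laser noise changes the brightness of all atoms together, which produces an uncertainty proportional to the atom number $N$.
It is the largest noise term at high $N$ in Refs.~\cite{Hume,Hueper,Schlederer}, and it is especially strong in the two-color MOT, where two transitions compete for the same atoms.
Calibration by engineered loss has been proposed against slow drifts \cite{Hueper}, but does not address fast fluctuations.
In addition, an atom that leaves early in the exposure is missed.

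In this work we address both effects.
We first make the brightness depend on a clock frequency and a branching ratio instead of on the laser parameters.
The underlying fact, that optical pumping scatters a fixed mean number of photons, was used by Chen \emph{et al.} to measure large atom numbers in absorption \cite{Chen}.
Here it becomes a repeated fluorescence cycle, with an explicit bound on incomplete pumping.

We then replace the fixed exposure by a family of Wald's sequential tests \cite{Wald}.
Time-resolved analysis has been applied to atoms in microtraps \cite{Hilliard} and is well developed for qubits \cite{Gambetta,Myerson,DAnjou,Lee}.
For a relaxing qubit in Gaussian noise the logarithmic scaling of the error is known \cite{Gambetta,DAnjou}, and the optimum was recently obtained exactly \cite{Bugu}.
We add a single rule for all atom numbers that tolerates brightness errors, and finite-$N$ upper and lower bounds for photon counts from a decaying ensemble.

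Section~\ref{sec:setup} presents the excitation schemes and section~\ref{sec:rule} the counting rule.
Section~\ref{sec:limit} derives the limit for arbitrary rules and evaluates the fidelities, and section~\ref{sec:conclusion} concludes.

\section{Setup\label{sec:setup}}

We consider the apparatus of Ref.~\cite{Schlederer}, but apply its two colors alternately.
A cycle lasts $1/f=5\,\mu$s and has three steps.
For $1.5\,\mu$s the D2 beams cool and trap as usual.
For another $1.5\,\mu$s they are tuned to $F=9/2\to F'=9/2$ and pump the atoms into $F=7/2$.
They are then switched off, and a D1 pulse of length $t_p=2\,\mu$s drives $F=7/2\to F'=9/2$ until the atoms are back in $F=9/2$.
The D1 beam is a linearly polarized running wave, whose direction alternates between cycles to cancel the radiation pressure.
The second D1 beam of Ref.~\cite{Schlederer} is not needed.

We now show that the detected signal is fixed by the number of completed cycles.
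We treat the atoms as independent and at first keep only the resonant transition.

\emph{Photon yield.}
On the D1 line both electronic levels have $J=1/2$, so spontaneous decay is described by the jump operators $\sqrt{\Gamma/3}\,\sigma_i$, where $\sigma_i$ are the Pauli matrices of the electronic angular momentum and $\Gamma=2\pi\times6$\,MHz.
Within $F=9/2$ the projection theorem gives $\boldsymbol\sigma=2\mathbf F/9$.
Every state of $F'=9/2$ therefore decays into $F=9/2$ with the same probability
\begin{equation}
\beta=\frac13\cdot\frac{4}{81}\cdot\frac92\cdot\frac{11}{2}=\frac{11}{27}.
\end{equation}
(We use this value rather than the approximate 30\,\% quoted in Ref.~\cite{Schlederer}.)

Let $p_e(t)$ be the excited population, and let $p$ be the probability that such a decay occurs during the cycle.
It can occur only once, because $F=9/2$ is dark to the pulse.
Hence $p=\beta\Gamma\int p_e\,dt$, while the mean number of emitted photons is $\Gamma\int p_e\,dt$.

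The collection efficiency does not depend on the atomic state either.
The emission rate into a linear polarization $\mathbf e$ is proportional to $\langle(\mathbf e\cdot\boldsymbol\sigma)^2\rangle=1$.
Optics that do not distinguish the two circular polarizations thus detect a fixed fraction $\eta$ of the light.
The number $K_1$ of counts per atom and cycle has the mean
\begin{equation}
\langle K_1\rangle=p\mu,\qquad \mu=\frac{\eta}{\beta}=\frac{27}{11}\,\eta .
\label{eq:yield}
\end{equation}
This holds for any time dependence of the intensity, phase, polarization and detuning, which enter only through $p$.

The same argument shows that the mean count remaining after any emission is at most $\mu$.
Therefore $\langle K_1(K_1-1)\rangle\le2p\mu^2$, and
\begin{equation}
\mathrm{Var}\,K_1\le p\mu+2p\mu^2-p^2\mu^2\le\mu(1+\mu).
\label{eq:var}
\end{equation}

\emph{Completeness of the transfer.}
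It remains to show that $p$ is close to one.
We take the laser parameters to be constant during a pulse, though arbitrary from pulse to pulse, and neglect Larmor precession within the pulse.
Between emissions, each sublevel $m_F$ of $F=7/2$ then forms a damped two-level system with detuning $\Delta$ and Rabi frequency
\begin{equation}
\Omega^2=\frac{s\Gamma^2}{2}\cdot\frac{16}{27}\cdot\frac{81/4-m_F^2}{36}\ \ge\ \frac{16}{243}\,s\Gamma^2 ,
\end{equation}
where $s$ is the two-level saturation parameter.

Let $\tilde p_g(z)$ and $\tilde p_e(z)$ be the Laplace transforms of the unnormalized populations before the next emission.
Eliminating the coherence gives
\begin{equation}
1-z\tilde p_g=(z+\Gamma)\tilde p_e=\frac{\Omega^2y\,(\tilde p_g-\tilde p_e)}{2(y^2+\Delta^2)},
\end{equation}
with $y=z+\Gamma/2$.
The waiting time $w$ until that emission has the generating function $M=\langle e^{kw}\rangle=\Gamma\tilde p_e(-k)$, so that
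\begin{equation}
\frac1M=\Big(1-\frac{2k}{\Gamma}\Big)\Big[1-\frac{k(\Gamma-k)}{\Omega^2}\Big(1+\frac{\Delta^2}{(\Gamma/2-k)^2}\Big)\Big].
\label{eq:M}
\end{equation}
This is valid for $0<k<\Gamma/2$ as long as the square bracket, which decreases with $k$, is positive: the transform of a positive function converges up to its first real singularity.

A superposition of sublevels gives a mixture of these waiting times.
We therefore evaluate $M$ at the smallest $\Omega$ and the largest $|\Delta|$, where it is largest.
Each emission completes the transfer with probability $\beta$, independently of the past.
The total transfer time $t_{\rm tr}$ thus obeys $\langle e^{kt_{\rm tr}}\rangle\le\sum_{j\ge1}\beta(1-\beta)^{j-1}M^j$.
If $1/M>1-\beta$, Markov's inequality gives, for an atom starting in $F=7/2$,
\begin{equation}
1-p\le\frac{\beta\,e^{-kt_p}}{1/M-(1-\beta)} .
\end{equation}

For $s\ge27$ we have $\Omega^2\ge1.75\,\Gamma^2$.
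With $|\Delta|\le\Gamma/4$ and $k=0.15\,\Gamma$, Eq.~(\ref{eq:M}) gives $1/M\ge0.6229$, and so
\begin{equation}
1-p\le13.5\,e^{-11.3}<1.7\times10^{-4}.
\label{eq:complete}
\end{equation}
At a nominal $s=30$, this covers power changes of 10\,\% and detunings of 1.5\,MHz.
For comparison, Ref.~\cite{Schlederer} found its noise compatible with fluctuations of 3\,\% or 150\,kHz.
The emission rate is $f/\beta=491$\,kHz, close to the 470\,kHz of that experiment.

\emph{Corrections.}
Three effects lie outside this derivation, and for them we give only estimates.
First, the D2 step is incomplete.
An excited fraction of 0.4 and a branching ratio of $11/27$ leave about $e^{-9}\approx10^{-4}$ of the atoms behind.
Second, the D1 pulse excites $F'=7/2$, which is $\Delta_e\approx26\,\Gamma$ away and has a mean squared Rabi frequency $\Omega'^2\approx1.3\,\Gamma^2$.
This level emits a fraction $\Omega'^2/2\Delta_e^2\approx10^{-3}$ of the photons.
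Third, atoms in $F=9/2$ are excited at a detuning of at least $\Delta_g\approx214\,\Gamma$, with probability $s\Gamma^3t_p/24\Delta_g^2\approx2\times10^{-3}$.

The last two effects change the yield by about $10^{-3}$ each and are roughly proportional to the power.
Their constant part is absorbed in the calibration, and a 10\,\% drift leaves about $10^{-4}$ from each.
We allow for a total relative brightness error of $\delta=5\times10^{-4}$.

\emph{One-color traps.}
An ordinary MOT is much brighter than the clocked trap, and there it is better to cancel the laser noise by a different method.
In the model of Refs.~\cite{Hume,Hueper}, the count rate per atom is $r_\infty/(1+x)$ with $x=(1+4\Delta^2/\Gamma^2)/s$.
Power and detuning enter through a single variable, which a second intensity can eliminate.
Varying the intensity is a familiar way to calibrate absorption images \cite{Reinaudi}; here it is done within each measurement.

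Let the intensity alternate between $s$ and $ms$, with $m$ held fixed, slowly compared with $\Gamma$ but quickly compared with the laser noise.
The two background-subtracted count rates $\Phi_1$ and $\Phi_2$ have means $Nr_\infty/(1+x)$ and $Nr_\infty m/(m+x)$.
We form $X=(w_2\Phi_2-w_1\Phi_1)/r_\infty$ with
\begin{equation}
w_1=\frac{(1+x_0)^2}{m-1},\qquad w_2=\frac{(m+x_0)^2}{m(m-1)},
\end{equation}
where $x_0$ is the nominal value of $x$.
Applying the identity $(v+x_0)^2/(v+x)=v+2x_0-x+(x-x_0)^2/(v+x)$ with $v=1$ and $v=m$ gives exactly
\begin{equation}
\langle X\rangle=N\Big[1-\frac{(x-x_0)^2}{(1+x)(m+x)}\Big].
\label{eq:twoint}
\end{equation}
Power and frequency noise thus both cancel to first order.
The price is additional shot noise.
If the two intensities occupy fractions $q_1$ and $q_2$ of the time, the shot-noise variance of $X$, multiplied by the averaging time, is
\begin{equation}
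\frac{N}{r_\infty}\Big[\frac{w_1^2}{q_1(1+x)}+\frac{m\,w_2^2}{q_2(m+x)}\Big].
\label{eq:twoshot}
\end{equation}

\section{Post-processing and atom number extraction\label{sec:rule}}

A fixed exposure must be long enough for the least favorable noise, and atoms can be lost throughout this time.
We instead ask for each $n$ whether the record \emph{ever} gives sufficient evidence for at least $n$ atoms.
Once this has happened, later losses are irrelevant.

We divide the record into frames of length $t_f$ and write $X_j$ for the background-subtracted signal of frame $j$ in units of atoms.
As in Refs.~\cite{Hume,Schlederer}, the noise is modeled as Gaussian.
For a run that starts with $N$ atoms we assume the following.
\begin{enumerate}
\item[(i)] No atoms are loaded, and the first loss occurs at rate $\kappa_N$. Later losses, including pair losses, are arbitrary.
\item[(ii)] Given the loss times and the frame means, the $X_j$ are independent Gaussian variables. Their means are at most $N+d$ and their variances at most $S_N/t_f$, where $S_N$ is nondecreasing in $N$.
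\item[(iii)] Until the first loss, the record coincides with a loss-free record that is independent of the loss time, satisfies (ii), and has means of at least $N-d$.
\end{enumerate}
The tolerance $d<1/2$ admits brightness errors with any time dependence.
We set $a=1/2-d$.

The rule has one parameter $A>0$.
Test $n$ is passed if, for some $k$,
\begin{equation}
U^{(n)}_k=t_f\sum_{j\le k}\Big(X_j-n+\frac12\Big)\ \ge\ h_n=\frac{AS_n}{2a}.
\label{eq:rule}
\end{equation}
The result $\hat N$ is the largest $n$ whose test is passed, or zero if there is none.
No run is discarded.
We show that the probabilities $P_+(N)$ of counting too many atoms and $P_-(N)$ of counting too few satisfy
\begin{equation}
P_+(N)\le e^{-A},\qquad P_-(N)\le\varepsilon_N(A+\zeta_N),
\label{eq:upper}
\end{equation}
where
\begin{equation}
\varepsilon_N=\frac{\kappa_NS_N}{2a^2},\qquad \zeta_N=\frac{t_f}{S_N}+\sqrt{\frac{t_f}{S_N}} .
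\end{equation}
For $\varepsilon_N<1$, the choice $A=\ln(1/\varepsilon_N)$ gives a fidelity $\mathcal F_N$ with
\begin{equation}
1-\mathcal F_N\le\varepsilon_N\big[\ln(1/\varepsilon_N)+1+\zeta_N\big].
\label{eq:main}
\end{equation}
Averaging Eq.~(\ref{eq:upper}) at fixed $A$ shows that the same formula bounds the mean error over a range of $N$, with the mean of $\varepsilon_N$ and the largest $\zeta_N$.

To derive Eq.~(\ref{eq:upper}), note that passing test $n+1$ implies passing test $n$.
An overcount therefore requires test $N+1$ to be passed, and an undercount requires test $N$ to fail.

The increments of $U^{(N+1)}_k$ have mean at most $-at_f$ and variance at most $S_Nt_f$.
Hence $\exp(2aU^{(N+1)}_k/S_N)$ is a nonnegative supermartingale that starts at one.
By Ville's maximal inequality, such a process ever reaches a level $v$ with probability at most $1/v$.
This gives $P_+(N)\le\exp(-2ah_{N+1}/S_N)\le e^{-A}$.

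For the undercount, let $J$ be the frame in which the loss-free record first passes test $N$.
The real record can fail only if a loss occurs before $Jt_f$.
By independence, $P_-(N)\le\kappa_Nt_f\langle J\rangle$.

The loss-free increments $Y$ of $U_k^{(N)}$ have means between $at_f$ and $t_f$.
For a Gaussian variable the mean excess $\langle Y-v\,|\,Y\ge v\rangle$ decreases with $v$.
The mean overshoot of the threshold is therefore at most $\langle Y|Y\ge0\rangle\le t_f+\sqrt{S_Nt_f}$.
Optional stopping at $\min(J,k)$, followed by $k\to\infty$, yields
\begin{equation}
a\,t_f\langle J\rangle\le h_N+t_f+\sqrt{S_Nt_f}.
\end{equation}
Multiplying by $\kappa_N/a$ and using $2a\le1$ completes the derivation.

A record of finite length $t>h_N/a$ cannot increase $P_+$.
By the Gaussian tail bound, it adds at most $\exp[-(at-h_N)^2/2S_Nt]$ to $P_-$.

\section{Resolution limit and classification fidelity\label{sec:limit}}

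We next ask whether another analysis could do better.
For this we remove all technical noise and consider an ideal, spatially unresolved photon counter.
When $n$ atoms are present, counts arrive as a Poisson process of rate $\lambda_n=nr+b$, with background $b>0$.
Each atom is lost independently at rate $\gamma=1/\tau$.
Let $K(t)$ be the number of counts up to time $t$, and define
\begin{equation}
c_n=\ln\frac{\lambda_n}{\lambda_{n-1}},\qquad D_n=\lambda_nc_n-r .
\end{equation}
For fixed $N\ge1$ we write $c=c_N$, $D=D_N$, $\kappa=N\gamma$ and
\begin{equation}
\rho=\frac{r}{\lambda_{N-1}},\qquad \varepsilon=\frac{\kappa}{D}\simeq\frac{2N(N+b/r)}{r\tau},
\end{equation}
where the last form holds for small $\rho$.

In this setting, test $n$ is passed when the log-likelihood ratio $c_nK(t)-rt$ reaches $A$.
The rule then takes the simple form
\begin{equation}
\hat N=\max\Big\{n:\ \sup_t\frac{K(t)}{rt+A}\ge\frac1{c_n}\Big\}.
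\label{eq:peak}
\end{equation}
Since $1/c_n\simeq n-1/2+b/r$, it amounts to rounding the peak of a regularized running average.
We show that for every $n\le N$ it achieves
\begin{equation}
P_+(n)\le e^{-A},\qquad P_-(n)\le\varepsilon(A+\rho).
\label{eq:poisup}
\end{equation}
Conversely, \emph{every} rule, including randomized ones, obeys
\begin{equation}
P_-(N)\ge1-e^{-\theta A}-\varepsilon\sqrt{Ce^{A}P_+(N-1)}
\label{eq:lower}
\end{equation}
for all $A>0$, where
\begin{equation}
\theta=\frac{\varepsilon}{1+(1+\rho)\varepsilon},\qquad C=\frac{(1+\rho)(3+\rho)}2 .
\end{equation}

\emph{Notation.}
Let $Q$ and $Q_0$ be the laws of Poisson processes with constant rates $\lambda_N$ and $\lambda_{N-1}$.
Their likelihood ratio up to time $t$ is $L_t=e^{\ell_t}$ with $\ell_t=cK(t)-rt$.
Let $T$ be the first time at which $\ell_t\ge A$, so that $\ell_T\le A+c$.
We use the cumulant function
\begin{equation}
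\psi(z)=\ln\langle e^{z\ell_1}\rangle_Q=\lambda_N(e^{cz}-1)-rz ,
\end{equation}
for which $\psi'(0)=D$, $\psi(1)=r\rho$ and $\psi'(1)=\psi(1)+(1+\rho)D$.
Since $\rho D/r=(1+\rho)\ln(1+\rho)-\rho$ lies between $\rho^2/(2+\rho)$ and $\rho^2/2$, we have
\begin{equation}
2D\le\psi(1)\le(2+\rho)D,\qquad 1\le\frac{\psi'(1)}{\psi(1)}\le\frac{3+\rho}2 .
\label{eq:psi}
\end{equation}

\emph{Upper bound.}
The tests are nested because $c_n$ decreases with $n$.
With at most $n$ atoms, $\exp[c_{n+1}K(t)-rt]$ is a supermartingale, which gives $P_+(n)\le e^{-A}$.
With $n$ atoms and no loss, Wald's identity bounds the mean time to pass test $n$ by $(A+c_n)/D_n$.
As before, $P_-(n)\le n\gamma(A+c_n)/D_n$.
Now $D_n=r[c_n/(1-e^{-c_n})-1]$ decreases with $n$ and is at least $rc_n/2$.
Thus $P_-(n)\le\varepsilon A+2\kappa/r$, and $2D\le r\rho$ gives Eq.~(\ref{eq:poisup}).

\emph{Lower bound.}
Let $G$ be the event that a given rule returns $N$ or more, and $\bar G$ its complement.
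A run with $N$ atoms has its first loss at time $t$ with density $\kappa e^{-\kappa t}$.
It then continues exactly like a run with $N-1$ atoms whose first loss time $T_1$ exceeds $t$, an event of probability $e^{-(N-1)\gamma t}$.
The two records differ only by the likelihood ratio $L_t$.
Therefore
\begin{equation}
P_-(N)=\Big\langle 1_{\bar G}\;\kappa\int_0^{T_1}e^{-\gamma t}L_t\,dt\Big\rangle_{N-1}.
\end{equation}
An integral of the same type appears in the qubit problem \cite{Bugu}.
We cut it off at $T$ and define $Z=\kappa\int_0^{\min(T,T_1)}e^{-\gamma t}L_t\,dt$.
The Cauchy--Schwarz inequality gives
\begin{equation}
P_-(N)\ge\langle Z\rangle-\sqrt{\langle Z^2\rangle\,P_+(N-1)},
\label{eq:cs}
\end{equation}
with both moments taken in a run with $N-1$ atoms.
Up to $T_1$, such a record agrees with a $Q_0$ process that is independent of $T_1$.

The first moment is therefore
\begin{equation}
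\langle Z\rangle=\kappa\int_0^\infty e^{-\kappa t}Q(T>t)\,dt=1-\langle e^{-\kappa T}\rangle_Q .
\end{equation}
All Taylor coefficients of $\psi$ are nonnegative and $\theta\le1$.
Together with Eq.~(\ref{eq:psi}), this gives
\begin{equation}
\psi(\theta)\le D\theta+\theta^2[\psi(1)-D]\le D\theta[1+(1+\rho)\theta]\le\kappa .
\end{equation}
Stopping the $Q$ martingale $e^{\theta\ell_t-\psi(\theta)t}$ at $T$ then yields $\langle e^{-\kappa T}\rangle_Q\le e^{-\theta A}$.
Hence $\langle Z\rangle\ge1-e^{-\theta A}$.

For the second moment we use $Z\le\kappa\int_0^TL_t\,dt$.
Given the record up to $t<T$, the $Q_0$ mean of $\int_t^TL_{t'}dt'$ is $L_t$ times the $Q$ mean of $T-t$.
By Wald's identity the latter is at most $(A+c-\ell_t)/D$.
Writing the square as an ordered double integral and changing from $Q_0$ to $Q$, we find
\begin{equation}
\langle Z^2\rangle\le2\kappa\varepsilon\Big\langle\int_0^Te^{\ell_t}(A+c-\ell_t)\,dt\Big\rangle_Q .
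\label{eq:second}
\end{equation}
Under $Q$, the generator of $\ell_t$ maps $e^{z\ell}$ to $\psi(z)e^{z\ell}$.
Differentiating with respect to $z$ shows that it maps
\begin{equation}
g(\ell)=e^\ell\Big[A+c-\ell+\frac{\psi'(1)}{\psi(1)}\Big]
\end{equation}
to $\psi(1)e^\ell(A+c-\ell)$.
The function $g$ is positive and increasing for $\ell\le A+c$.
By Dynkin's formula, the mean in Eq.~(\ref{eq:second}) is thus at most $g(A+c)/\psi(1)=e^{A}(1+\rho)\psi'(1)/\psi(1)^2$.
Equation~(\ref{eq:psi}) now gives $\langle Z^2\rangle\le C\varepsilon^2e^A$.
Inserting both moments into Eq.~(\ref{eq:cs}) proves Eq.~(\ref{eq:lower}).

\emph{The counting limit.}
Let $E$ be the smallest value of $P_-(N)+P_+(N-1)$ that any rule can reach.
We minimize this sum over $P_+(N-1)$ using Eq.~(\ref{eq:lower}) with $e^A=4/C\varepsilon$, and use Eq.~(\ref{eq:poisup}) with $e^A=1/\varepsilon$.
For $\varepsilon<\min(1,4/C)$ this gives
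\begin{equation}
1-\Big(\frac{C\varepsilon}4\Big)^{\theta}-\varepsilon\ \le\ E\ \le\ \varepsilon\Big[\ln\frac1\varepsilon+1+\rho\Big].
\label{eq:sandwich}
\end{equation}
For small $\varepsilon$ and $\rho$, the left side becomes $\varepsilon[\ln(1/\varepsilon)-0.02]$, so the two sides differ by about $\varepsilon$.
For the count rate, background and lifetime of Ref.~\cite{Hume} at $N=100$, we have $\varepsilon=9.2\times10^{-4}$, and $E$ lies between 0.63\,\% and 0.74\,\%.

Similarly, suppose a rule has error at most $P$ for every $n\le N$.
Equation~(\ref{eq:lower}) with $e^A=4/CP$ then requires $P\ge1-(CP/4)^\theta-2\varepsilon$.
With Eq.~(\ref{eq:poisup}), the smallest such $P$ is therefore $[1+o(1)]\,\varepsilon\ln(1/\varepsilon)$ as $\varepsilon\to0$ at bounded $\rho$.
For small $P$ and $\rho$, the largest countable atom number obeys
\begin{equation}
N\Big(N+\frac br\Big)\simeq\frac{P\,r\tau}{2\ln(1/P)} .
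\label{eq:law}
\end{equation}
The scaling $N\propto\sqrt{r\tau}$, obtained in Ref.~\cite{Hume} from the variance of a fixed exposure, thus holds for every analysis of the record.
The bound does not cover site-resolved imaging.
For the slightly non-Poissonian clocked light it serves only as a benchmark.

\begin{table}
\caption{\label{tab}
Upper bounds on the counting error from Eq.~(\ref{eq:main}), rounded up, under the assumptions in the text.
Ranges denote uniform averages with a single rule.
The bounds also hold for a record of 1\,s.
The published errors come from Monte Carlo models fitted to experiments.
}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Scheme & $N$ & $\varepsilon_N$ & Bound & Published\\
\hline
Two colors, & 17 & $2.4\times10^{-3}$ & 1.9\,\% & 13\,\% \cite{Schlederer}\\
clocked & 1--17 & $1.2\times10^{-3}$ & 1.1\,\% & 5\,\% \cite{Schlederer}\\
 & 1--70 & $7.1\times10^{-3}$ & 4.7\,\% & \\
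\hline
One color, & 10 & $1.2\times10^{-5}$ & 0.017\,\% & 0.2\,\% \cite{Hume}\\
same light & 100 & $1.2\times10^{-3}$ & 0.99\,\% & 1.5\,\% \cite{Hume}\\
\hline
One color, & 100 & $6.7\times10^{-4}$ & 0.58\,\% & 1.5\,\% \cite{Hume}\\
two intensities & 450 & $8.1\times10^{-3}$ & 4.9\,\% & \\
 & 1200 & $7.2\times10^{-2}$ & 28\,\% & 56\,\% \cite{Hume}\\
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Predicted fidelities.}
Table~\ref{tab} evaluates Eq.~(\ref{eq:main}) for three cases.
In each we set $d=\delta N$ for the largest $N$ considered.
Loading from the background gas is neglected, as in the published figures.
It would add at most the loading rate times the record length.

For the clocked two-color MOT we take $\eta=4.8\,\%$, $\tau=83$\,s and a background noise of 0.07 atoms in 1\,s from Ref.~\cite{Schlederer}.
Equation~(\ref{eq:yield}) gives $r=f\mu=2.36\times10^4\,$s$^{-1}$, which is conservative compared with the $6\times10^4$ collected photons per second quoted there.
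Adding the shot noise $N(1+\mu)/r$ from Eq.~(\ref{eq:var}), we use
\begin{equation}
S_N=(4.9\times10^{-3}+4.8\times10^{-5}N)\,\mathrm s ,
\end{equation}
with $\kappa_N=N/\tau$, $\delta=5\times10^{-4}$ and $t_f=1$\,ms.
The error at 17 atoms drops about sevenfold, and the range with 95\,\% average fidelity grows from 17 to 70 atoms.

This prediction assumes that the background noise is white, that the collection efficiency is calibrated within $\delta$, and that the detector adds little read noise per frame, as for a photon counter.
It also assumes that the lifetime and background noise survive the chopping and the larger atom number.
The mean D1 intensity is lower than in Ref.~\cite{Schlederer} and the D1 recoil heating is about the same, but the confinement is weaker.
This assumption needs an experimental test.

The second case uses the noise model of Hume \emph{et al.} \cite{Hume} with unchanged light:
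\begin{equation}
S_N=\frac{N+2.5}{r}+\alpha^2N^2,\qquad \kappa_N=\frac N\tau+\frac{\beta_2N^2}{2}.
\label{eq:hume}
\end{equation}
Here $r=9.03\times10^4\,$s$^{-1}$, $\alpha=1.9\times10^{-4}\,$s$^{1/2}$, $\tau=246$\,s and $\beta_2=3\times10^{-7}\,$s$^{-1}$, and we take $\delta=0$ and $t_f=0.1$\,ms.
Much of the gain at $N=10$ arises because their exposure was fixed at 100\,ms.
An optimized fixed exposure has the asymptotic error $2\varepsilon\ln(1/\varepsilon)$ \cite{Gambetta}, so the rule by itself gains about a factor of two.
Larger improvements require removing the brightness noise.

The third case does this for the apparatus of H\"uper \emph{et al.} \cite{Hueper}, whose variance is extrapolated to reach one at 390 atoms, mainly because of brightness noise.
Its parameters are $x_0=0.752$, $r_\infty=1.05\times10^6\,$s$^{-1}$ and $\tau=540$\,s.
We choose $m=4$, $q_1=1/4$ and $q_2=3/4$, so that $w_1=1.023$ and $w_2=1.882$.
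We allow $x$ to vary by $\pm5\,\%$, about eight times the rms variation implied by their 90\,ms exposures.
By Eq.~(\ref{eq:twoint}) the brightness then stays in an interval of relative width $1.8\times10^{-4}$, and we take $\delta=10^{-4}$.

Their background variance of $8.4\times10^{-4}$ in 90\,ms is amplified by the weights.
For stray light proportional to the intensity, the factor is $(w_1^2/q_1+mw_2^2/q_2)/(1+x_0)^2=7.5$ if the noise is shot noise, and $(mw_2-w_1)^2/(1+x_0)^2=13.8$ if it is common to both settings.
Taking the larger factor and adding Eq.~(\ref{eq:twoshot}) gives
\begin{equation}
S_N=(1.1\times10^{-3}+6.2\times10^{-6}N)\,\mathrm s .
\end{equation}
We use $t_f=0.1$\,ms and the loss rate of Eq.~(\ref{eq:hume}), borrowing $\beta_2$ from Ref.~\cite{Hume} because no pair loss was seen in Ref.~\cite{Hueper}.
The fidelity is then at least 95\,\% at 450 atoms and 72\,\% at 1200 atoms.
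These values assume the two-level saturation law, a stable ratio $m$, white background noise, and loss rates that are unchanged by the higher mean intensity.

\section{Conclusion\label{sec:conclusion}}

We have shown that the brightness of a two-color MOT can be tied to a clock, with a dependence on the laser parameters that is exponentially small for the resonant transition.
In a one-color MOT, two interleaved intensities remove that dependence to first order.
What remains is the competition between photon noise and atom loss, whose minimal error for Poissonian light is fixed by Eq.~(\ref{eq:sandwich}) and is reached to leading order by the rule of Eq.~(\ref{eq:peak}).

The error bounds are rigorous within the stated models.
The predicted fourfold extension of the two-color counting range, and the one-color fidelities beyond those of Ref.~\cite{Hume}, remain to be demonstrated in the laboratory.
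Once the brightness noise is removed, Eq.~(\ref{eq:law}) shows that substantial further progress requires more detected photons, less background, a longer lifetime or spatial resolution.

\end{document}
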